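\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[The He--Thomsen splitting criterion]{A short proof of the He--Thomsen criterion for Frobenius splitting of orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Thomsen found a condition on weights under which certain orbit closures in the flag variety of a semisimple group $G$, attached to a reductive subgroup $H$, are compatibly Frobenius split or globally $F$-regular. We give a short proof, in which the standard splitting of the flag variety of $H$ is extended by Serre vanishing. We also show that the ampleness asserted in their statement requires an additional hypothesis.
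\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a semisimple group over an algebraically closed field of characteristic $p>0$, with Borel subgroup $B$. The Schubert varieties in $G/B$ are compatibly Frobenius split \cite{MR,BK} and globally $F$-regular \cite{LRT}. In particular they are normal and Cohen--Macaulay, and their nef line bundles have no higher cohomology.

Orbit closures of other subgroups behave less well. Even for a spherical subgroup they may fail to be normal, and there may be no splitting compatible with all of them \cite{B}. He and Thomsen \cite{HT} gave a numerical condition under which a family of orbit closures shares the good properties of Schubert varieties.

\subsection{}
The purpose of this note is to give a short proof of their criterion. We write $\omega_i$, $i\in I$, for the fundamental weights of $G$. For $J\subset I$ we put $\rho_J=\sum_{j\in J}\omega_j$.

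\begin{thm}\label{main}
Let $H\subset G$ be a connected reductive subgroup such that $B_H=B\cap H$ is a Borel subgroup of $H$. Suppose that $(G,H)$ is a Donkin pair, or that $p>\langle\omega_i,\beta^\vee\rangle$ for all $i\in I$ and all positive roots $\beta$ of $H$. For $J\subset I$ and $w\in W_J$ put
\[
\nu=2\rho_H-\rho_J|_{T_H},\qquad Y=HP_J/B,\qquad Y_w=\overline{HBwB}/B.
\]

(1) If $\nu$ is dominant, then $Y$ has a Frobenius $\cL((p-1)\rho_J)$-splitting compatible with every $Y_w$. It has a compatible splitting along an ample divisor if, in addition, either $\cL(\rho_J)|_Y$ is ample (for instance if $J=I$), or $\langle\nu,\alpha^\vee\rangle>0$ for each simple root $\alpha$ of $H$ with $U_{-\alpha}\not\subset P_J$.

(2) If $\nu$ is dominant and regular, then $Y$ is split along an ample divisor compatibly with every $Y_w$, and every $Y_w$ is globally $F$-regular.
\end{thm}

This differs in one respect from \cite[Theorem 1.1]{HT}, where the divisor in (1) is said to be ample whenever $\nu$ is dominant. That assertion is false. It fails in every characteristic for the diagonal $SL_2$ in $SL_2^3$ (\S\ref{ex1}), and it can fail even if the divisor is allowed to contain the $Y_w$ (\S\ref{ex2}). What the body of that paper proves, in \cite[Corollary 7.2]{HT}, is the $\cL((p-1)\rho_J)$-splitting and the global $F$-regularity. Both are contained in Theorem \ref{main}. The condition on Lie algebras assumed in that corollary is here deduced from the hypotheses, and our bound on $p$ is implied by the one in \cite[Lemma 5.2]{HT}.

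\subsection{}
As in \cite{HT}, we split $Z=H\times_{B_H}P_J/B$ and push the splitting down to $Y$. There, the splitting is built from an equivariant description of the Frobenius-linear maps on $Z$, from Steinberg modules, and from the surjectivity of multiplication and restriction maps between dual Weyl modules. Our construction needs none of these. The trace map of $Z$, restricted to sections vanishing along the Schubert boundary, induces the trace map on the section $H/B_H\subset Z$. So it is enough to extend one section of a line bundle from $H/B_H$ to $Z$. High powers extend by Serre vanishing, and the trace map brings the exponent back down to $p-1$. The hypothesis on $(G,H)$ serves only to make two orbit maps closed embeddings.

Lifting a splitting from a compatible subvariety by Serre vanishing is a known technique of $F$-adjunction; see \cite{Sc} and \cite[Lemma 2.7]{CTW}. Our local computation is close to one in \cite[\S5]{V}. The passage from $Z$ to $Y$ and to global $F$-regularity follows \cite{HT} and \cite{BT}. For symmetric subgroups, other splittings have been constructed by quantum group methods in \cite{BS}.

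\subsection{}
Section 2 fixes notation. Section 3 lists the standard facts that we use and proves two lemmas. The splitting of $Z$ is constructed in Section 4. Section 5 shows that the orbit maps are embeddings, and Section 6 completes the proof. The counterexamples are in Section 7.

\section{Notation}

\subsection{}
The ground field $\kk$ is algebraically closed of characteristic $p>0$, and varieties are irreducible. We take $G$ simply connected, with maximal torus $T\subset B$. For $K\subset I$, let $P_K\supset B$ be the parabolic subgroup whose Levi factor has simple roots $K$, and let $W_K$ be its Weyl group. Let $X(w)$ be the closure of $BwB/B$.

For a weight $\lambda$, put $\cL(\lambda)=G\times_B\kk_{-\lambda}$ and $\nabla(\lambda)=H^0(G/B,\cL(\lambda))$. The bundle $\cL(\rho_{I\setminus K})$ descends to an ample line bundle on $G/P_K$.

\subsection{}
We choose $T$ to contain a maximal torus $T_H$ of $B_H$. We write $U_H$ for the unipotent radical of $B_H$, $U_\beta$ for the root subgroups of $H$, and $2\rho_H$ for the sum of its positive roots. The bundles $\cL_H(\eta)$ on $H/B_H$ and the modules $\nabla^H(\eta)$ are defined as for $G$. The pull-back of $\cL(\lambda)$ to $H/B_H$ is $\cL_H(\lambda|_{T_H})$, so dominant weights restrict to dominant weights.

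A \emph{good filtration} of a module is a filtration whose quotients are of the form $\nabla(\lambda)$, respectively $\nabla^H(\eta)$. The pair $(G,H)$ is a \emph{Donkin pair} if each $\nabla(\lambda)$ has a good filtration as an $H$-module.

\subsection{}
Let $Q_K$ be the parabolic subgroup $(H\cap P_K)_{\rm red}$ of $H$. The orbit map
\[
\iota_K:H/Q_K\longrightarrow G/P_K
\]
is injective and proper, hence finite. We call $P_K$ \emph{separable} if $\iota_K$ is a closed embedding. By homogeneity this is equivalent to $\Lie H\cap\Lie P_K=\Lie Q_K$.

\section{Frobenius splitting}

\subsection{}
Let $V$ be a variety with absolute Frobenius morphism $F$, let $\cM$ be a line bundle, and let $\psi:F_*\cM\to\cO_V$ be $\cO_V$-linear. We say that $\psi$ is \emph{compatible} with a closed subvariety $V'$ if it maps $\cI_{V'}\cM$ into $\cI_{V'}$. It then induces a map $\psi_{V'}:F_*(\cM|_{V'})\to\cO_{V'}$. Since $V'$ is integral, compatibility may be tested on any open set meeting $V'$.

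We call $\psi$ a \emph{Frobenius $\cM$-splitting} if $\psi(s)=1$ for some global section $s$. Then $g\mapsto\psi(gs)$ is a splitting \emph{along} $\dv(s)$. If $\psi$ is compatible with $V'$, then $\psi_{V'}$ is a Frobenius $\cM|_{V'}$-splitting, and $\dv(s)$ does not contain $V'$. A compatible splitting along an ample divisor is a compatible $\cM$-splitting with $\cM$ ample. These are the conventions of \cite[\S3]{HT}.

\subsection{}\label{trace}
Let $V$ be smooth, with local coordinates $t_1,\dots,t_n$. The trace map $\tr_V:F_*\omega_V^{1-p}\to\cO_V$ sends the basis element
\[
t_1^{c_1}\cdots t_n^{c_n}\,(dt_1\wedge\dots\wedge dt_n)^{1-p},\qquad 0\le c_i\le p-1,
\]
to $1$ if every $c_i$ is $p-1$, and to $0$ otherwise. Each map $F_*\cM\to\cO_V$ has the form $m\mapsto\tr_V(\gamma m)$ for a unique section $\gamma$ of $\omega_V^{1-p}\otimes\cM^{-1}$; see \cite[\S1.3]{BK}. The formula shows that the trace map of a product is the product of the trace maps.

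\subsection{}\label{flag}
Let $V$ be the full flag variety of a connected reductive group. Its Picard group is free on the Schubert divisors $E_\alpha$, indexed by the simple roots so that the line bundle of a weight $\eta$ has class $\sum\langle\eta,\alpha^\vee\rangle E_\alpha$. The opposite Schubert divisor $E_\alpha^-$ is linearly equivalent to $E_\alpha$ and misses the base point. There is a section $\delta_V$ of $\omega_V^{-1}$ with divisor $\sum(E_\alpha+E_\alpha^-)$ such that
\[
\varphi_V(g)=\tr_V(g\,\delta_V^{p-1})
\]
satisfies $\varphi_V(1)=1$ and is compatible with all Schubert varieties \cite[Theorem 2.3.1]{BK}.

\subsection{}
A projective variety is \emph{globally $F$-regular} if the section ring of an ample line bundle is strongly $F$-regular. We use three facts.
\begin{itemize}
\item[(R1)] Schubert varieties are strongly $F$-regular \cite{LRT}, and hence so are their products with affine spaces.
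\item[(R2)] A strongly $F$-regular projective variety which is split along an ample divisor is globally $F$-regular \cite[Theorem 3.10]{S}.
\item[(R3)] If $f:V\to V_1$ is a morphism of projective varieties with $f_*\cO_V=\cO_{V_1}$, and $V$ is globally $F$-regular, then so is $V_1$ \cite[Lemma 1.2]{LRT}.
\end{itemize}

\subsection{}
Let $V$ be a projective variety, $\cN$ a line bundle, and $\psi:F_*\cN^{p-1}\to\cO_V$ a map compatible with a closed subvariety $V'$. Tensoring $\psi$ with $\cN^{p^r-1}$ gives maps
\[
\psi_r:F_*\cN^{p^{r+1}-1}\longrightarrow\cN^{p^r-1},\qquad \psi_r(x^py)=x\,\psi(y)\qquad(r\ge0),
\]
where $x$ and $y$ are local sections of $\cN^{p^r-1}$ and $\cN^{p-1}$. These maps commute with restriction to $V'$.

\begin{lem}\label{lift}
Suppose that $\psi_{V'}(a^{p-1})=1$ for some $a\in H^0(V',\cN)$, and that $a^n$ extends to $V$ for all large $n$. Then $\psi$ is a Frobenius $\cN^{p-1}$-splitting.
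\end{lem}

\begin{proof}
On $V'$, the map $\psi_r$ sends $a^{p^{r+1}-1}=(a^{p^r-1})^p\,a^{p-1}$ to $a^{p^r-1}$. So if $a^{p^{r+1}-1}$ extends to $V$, then so does $a^{p^r-1}$. By descending induction, $a^{p-1}$ extends to a section $s$ on $V$. The function $\psi(s)$ is constant, and it equals $1$ on $V'$.
\end{proof}

The second lemma is a form of \cite[Lemma 3.2]{BT}.

\begin{lem}\label{push}
Suppose that $\cN$ is ample and $\psi$ is a Frobenius $\cN^{p-1}$-splitting. If $f:V\to V_1$ is a morphism of projective varieties with $f_*\cO_V=\cO_{V_1}$, then $f_*\cO_{V'}=\cO_{f(V')}$.
\end{lem}

\begin{proof}
Let $\psi(t)=1$ and $\cI=\cI_{V'}$. The map $x\mapsto x^pt$ is a right inverse of $\psi_r$, and both maps respect $\cI$. Thus $\cI$ is a direct summand of $F^r_*(\cI\otimes\cN^{p^r-1})$ for every $r$, and $R^1f_*\cI=0$ by Serre vanishing. So $\cO_{V_1}\to f_*\cO_{V'}$ is onto. Its kernel is the ideal of $f(V')$.
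\end{proof}

\section{Frobenius splitting of $H\times_{B_H}P_J/B$}

Put $C=H/B_H$ and $X=P_J/B$. Both are full flag varieties. Let
\[
Z=H\times_{B_H}X=C\times_{G/P_J}G/B,
\]
with projections $\pi:Z\to C$ and $f:Z\to G/B$. For $w\in W_J$ put $Z_w=H\times_{B_H}X(w)$. Then $f(Z)=Y$ and $f(Z_w)=Y_w$. The subvariety $Z_e$ is a section of $\pi$, which we identify with $C$.

The translates $U$ of the big cell are affine spaces covering $C$, and $H\to C$ has a section over each of them. Hence $\pi^{-1}(U)\simeq U\times X$, with $Z_w$ corresponding to $U\times X(w)$.

Let $D$ be the sum of those $Z_w$ which are divisors in $Z$. Put $\cN=\omega_Z^{-1}(-D)\subset\omega_Z^{-1}$, and let
\[
\theta:F_*\cN^{p-1}\longrightarrow\cO_Z
\]
be the restriction of $\tr_Z$.

\begin{prop}\label{theta}
\
\begin{enumerate}
\item The map $\theta$ is compatible with every $Z_w$.
\item There is an isomorphism $\cN|_{Z_e}\simeq\omega_C^{-1}$ under which $\theta_{Z_e}=\tr_C$.
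\item $\cN\simeq f^*\cL(\rho_J)\otimes\pi^*\cL_H(\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X^\circ\subset X$ be the complement of the opposite Schubert divisors. It is an affine neighbourhood of the base point, on which $\dv(\delta_X)$ is the sum of the Schubert divisors. So the sections of $\cN^{p-1}$ over $U\times X^\circ$ are sums of terms $\xi\boxtimes g\,\delta_X^{p-1}$, with $\xi\in H^0(U,\omega_C^{1-p})$ and $g\in\kk[X^\circ]$. By \S\ref{trace},
\begin{equation}\label{local}
\theta\big(\xi\boxtimes g\,\delta_X^{p-1}\big)=\tr_C(\xi)\,\varphi_X(g).
\end{equation}
Since $\varphi_X$ preserves the ideal of $X(w)$, and $U\times X^\circ$ meets $Z_w$, this proves (1).

Taking $g=1$ in \eqref{local} shows that $\theta_{Z_e}$ is locally isomorphic to $\tr_C$. It is therefore given by a nowhere vanishing section of $(\omega_C\otimes\cN|_{Z_e})^{1-p}$. As $\operatorname{Pic}C$ is torsion free, $\cN|_{Z_e}\simeq\omega_C^{-1}$ and the section is a nonzero constant. Rescaling the isomorphism gives (2).

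On each fibre of $\pi$, both $\cN$ and $f^*\cL(\rho_J)$ have the class of the sum of the Schubert divisors. So $\cN\otimes f^*\cL(-\rho_J)$ is the pull-back of a line bundle on $C$. Restricting to $Z_e$ and using (2), we see that this line bundle is $\cL_H(2\rho_H-\rho_J|_{T_H})$.
\end{proof}

\begin{thm}\label{Zsplit}
Suppose that $\nu$ is dominant and $P_{I\setminus J}$ is separable. Then
\[
\theta\big(s\cdot\pi^*b^{p-1}\big)=1
\]
for some section $s$ of $f^*\cL((p-1)\rho_J)$ and some section $b$ of $\cL_H(\nu)$ with $\dv(b)\le\dv(\delta_C)$.
\end{thm}

\begin{proof}
Put $\mu=\rho_J|_{T_H}$. For each simple root $\alpha$ of $H$, the integers $\langle\mu,\alpha^\vee\rangle$ and $\langle\nu,\alpha^\vee\rangle$ are nonnegative and have sum $2$. Sharing out the two divisors $E_\alpha$ and $E_\alpha^-$ accordingly, we factor
\[
\delta_C=ab,\qquad a\in H^0(C,\cL_H(\mu)),\quad b\in H^0(C,\cL_H(\nu)).
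\]
Define $\psi:F_*f^*\cL(\rho_J)^{p-1}\to\cO_Z$ by $\psi(m)=\theta(m\cdot\pi^*b^{p-1})$. By Proposition \ref{theta} it is compatible with $Z_e$, and
\[
\psi_{Z_e}(a^{p-1})=\tr_C(\delta_C^{p-1})=1.
\]

The bundle $\cL(\rho_J)$ comes from an ample bundle on $G/P_{I\setminus J}$. The section $a$ descends along $C\to H/Q_{I\setminus J}$, and by hypothesis $H/Q_{I\setminus J}$ is a closed subvariety of $G/P_{I\setminus J}$. By Serre vanishing, $a^n$ extends to $G/P_{I\setminus J}$ for all large $n$. Pulling back, we obtain extensions to $Z$. Now Lemma \ref{lift} applies.
\end{proof}

\section{Separability condition}

We show that under either hypothesis of Theorem \ref{main}, every $P_K$ is separable. Put $\lambda=\rho_{I\setminus K}$. Since $\iota_K$ is finite, $\cL_H(\lambda|_{T_H})$ descends to an ample line bundle on $H/Q_K$.

\begin{lem}\label{large}
If $p>\langle\omega_i,\beta^\vee\rangle$ for all $i\in I$ and all positive roots $\beta$ of $H$, then $P_K$ is separable.
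\end{lem}

\begin{proof}
The space $\Lie H\cap\Lie P_K$ is $T_H$-stable and contains $\Lie Q_K$. If it is larger, it contains a root vector $x_{-\beta}$ of $H$ with $\beta>0$ and $U_{-\beta}\not\subset Q_K$. Ampleness gives $\langle\lambda,\beta^\vee\rangle>0$, so $0<\langle\omega_i,\beta^\vee\rangle<p$ for some $i\notin K$. But $\omega_i$ is a character of $P_K$, so its differential kills $[x_\beta,x_{-\beta}]=d\beta^\vee(1)$. This means that $p$ divides $\langle\omega_i,\beta^\vee\rangle$, a contradiction.
\end{proof}

For Donkin pairs we use the following consequence of Haboush's theorem. If $A\to A'$ is an equivariant surjection of commutative rational $H$-algebras, then every $H$-invariant of $A'$ has a power which lifts to an $H$-invariant of $A$ \cite[Lemma A.1.2]{MFK}. The same then holds for $U_H$-invariants, because $A^{U_H}=(A\otimes\kk[H/U_H])^H$; compare \cite{Gr}.

\begin{lem}\label{donkin}
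If $(G,H)$ is a Donkin pair, then $P_K$ is separable.
\end{lem}

\begin{proof}
Ample line bundles on $H/Q_K$ are very ample \cite[II.8.5]{J}. So it suffices to show that the restriction map $\res:\nabla(n\lambda)\to\nabla^H(n\lambda|_{T_H})$ is onto for some $n\ge1$.

For $n=1$ the map is nonzero, so its image contains a $B_H$-eigenvector $a$. Apply the fact above to $\bigoplus_n\nabla(n\lambda)$ and its image under $\res$. Taking a homogeneous weight component of the lift, we find $n\ge1$ and a $B_H$-eigenvector $m\in\nabla(n\lambda)$ with $\res(m)=a^n\neq0$.

Choose a good $H$-filtration $(M_i)$ of $\nabla(n\lambda)$, with $M_i/M_{i-1}\simeq\nabla^H(\eta_i)$, ordered so that $\eta_i<\eta_j$ implies $i<j$ \cite[II.4.16]{J}. Let $j$ be minimal with $m\in M_j$. A module $\nabla^H(\eta)$ has a unique $B_H$-stable line, whose weight determines $\eta$. Comparing $m$ with $a^n$ gives $\eta_j=n\lambda|_{T_H}$.

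Let $i\le j$ be minimal with $\res(M_i)\ne0$. Then $\res$ induces a nonzero map $\nabla^H(\eta_i)\to\nabla^H(\eta_j)$, so $\eta_j\le\eta_i$ by Frobenius reciprocity. The ordering forces $\eta_i=\eta_j$. The induced map is then a nonzero scalar, so $\res$ is onto.
\end{proof}

\begin{rmk*}
The filtration argument is adapted from \cite[Lemma 5.3]{HT}. That proof uses the inequality $\eta_i\le n\lambda|_{T_H}$ for all $i$. This can fail, for instance for $SL_2\subset SL_3$ and $\lambda=\omega_1$ when $B$ stabilizes the $H$-invariant line. The vector $m$ replaces this inequality.
\end{rmk*}

\section{Frobenius splitting of the orbit closures}

Theorem \ref{main} follows from Lemmas \ref{large} and \ref{donkin} together with the next result.

\begin{thm}\label{general}
Statements (1) and (2) of Theorem \ref{main} hold whenever $P_J$ and $P_{I\setminus J}$ are separable.
\end{thm}

\begin{proof}
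Since $H/Q_J$ is embedded in $G/P_J$ and $G/B\to G/P_J$ is smooth, $Y$ is the scheme-theoretic preimage of $H/Q_J$. Hence $f:Z\to Y$ is a base change of the flag bundle $C\to H/Q_J$, and
\[
f_*\cO_Z=\cO_Y.
\]
We also note that $G/B\to G/P_J\times G/P_{I\setminus J}$ is injective. Therefore the maps
\begin{equation}\label{finite}
Y\to H/Q_J\times G/P_{I\setminus J}\qquad\text{and}\qquad Z\to C\times G/P_{I\setminus J}
\end{equation}
are injective, and so finite.

(1) Take $s$ and $b$ from Theorem \ref{Zsplit}. Consider a factorization $b=b'b''$ in which $b'$ is the pull-back of a section of a line bundle $\mathcal A$ on $H/Q_J$. Let $\mathcal A_Y$ be the pull-back of $\mathcal A$ to $Y$, and put
\[
\cM=\big(\cL(\rho_J)|_Y\otimes\mathcal A_Y\big)^{p-1}.
\]
The map $m\mapsto\theta(m\cdot\pi^*(b'')^{p-1})$ is a Frobenius $f^*\cM$-splitting of $Z$ compatible with every $Z_w$. We have $f_*f^*\cM=\cM$ and $f_*\cI_{Z_w}=\cI_{Y_w}$. So its direct image is a Frobenius $\cM$-splitting of $Y$ compatible with every $Y_w$.

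The choice $b'=1$ gives the $\cL((p-1)\rho_J)$-splitting, which is along an ample divisor if $\cL(\rho_J)|_Y$ is ample. Suppose instead that $\langle\nu,\alpha^\vee\rangle>0$ for all simple $\alpha$ with $U_{-\alpha}\not\subset Q_J$. For these $\alpha$, the divisors $E_\alpha$ and $E_\alpha^-$ come from $H/Q_J$. Let $b'$ define the part of $\dv(b)$ indexed by these roots. Then $\mathcal A$ is ample, and so is $\cM$ by \eqref{finite}.

(2) The first assertion is a special case of (1). Since $\nu$ is regular, $\cN$ is ample by Proposition \ref{theta}(3) and \eqref{finite}. By Theorem \ref{Zsplit}, $\theta$ is a Frobenius $\cN^{p-1}$-splitting, so it splits each $Z_w$ along an ample divisor. As $Z_w$ is locally $U\times X(w)$, it is globally $F$-regular by (R1) and (R2). Lemma \ref{push} gives $f_*\cO_{Z_w}=\cO_{Y_w}$, and (R3) completes the proof.
\end{proof}

\section{Examples}

The following examples show that dominance of $\nu$ alone does not give an ample divisor. They are not used in the proof. In both, $H=SL_2$, and we identify its weights with integers. Both satisfy the bound on $p$ in Theorem \ref{main}. Both are also Donkin pairs, since good filtrations are preserved by tensor products and by restriction to Levi subgroups \cite{M}.

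We use the following consequence of the formula in \S\ref{trace}: if $m\mapsto\tr_V(\gamma m)$ is compatible with a prime divisor, then $\gamma$ vanishes to order at least $p-1$ along it.

\subsection{}\label{ex1}
Let $H$ be the diagonal in $G=SL_2^3$, let $J=\{1,2\}$, and let $p$ be arbitrary. Then $\nu=0$ and $Y=(\mathbb P^1)^3$. Moreover
\[
Y_{s_1}=\{x_2=x_3\},\qquad Y_{s_2}=\{x_1=x_3\}.
\]
A nonzero map $F_*\cM\to\cO_Y$ compatible with these two divisors gives a nonzero section of
\[
\big(\omega_Y^{-1}(-Y_{s_1}-Y_{s_2})\big)^{p-1}\otimes\cM^{-1}=\cO(p-1,p-1,0)\otimes\cM^{-1}.
\]
If $\cM$ is ample, this bundle has negative degree on the third factor, so it has no such section. Thus $Y$ has no compatible splitting along an ample divisor.

\subsection{}\label{ex2}
One might ask only for a splitting which is compatible with all the $Y_w$ and factors through $F_*\cO_Y(A)$, where $A$ is an ample effective divisor that may contain some of them. This can fail too.

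Let $p=2$ and $G=SL_6$, with $B$ upper triangular in a basis $v_1,\dots,v_6$. Let $H$ act by its standard representation on $\langle v_1,v_3\rangle$ and on $\langle v_4,v_6\rangle$, and trivially on $v_2$ and $v_5$. The $v_i$ have weights $1,0,-1,1,0,-1$, so $\omega_1,\dots,\omega_5$ restrict to $1,1,0,1,1$. Take $J=\{2,3,4\}$. Then $\nu=0$ and $Y=Z$ is a bundle over $\mathbb P^1$, whose fibre $X$ is the flag variety of $\langle v_1,\dots,v_5\rangle/\langle v_1\rangle$. The group $\operatorname{Pic}Y$ is free on the classes $L_j$ of $\cL(\omega_j)$, $j\in J$, and the class $\Phi$ of a fibre.

As $U_H$ acts trivially on $X$, each coordinate flag in $X$ defines a section of $Y\to\mathbb P^1$. We need three of them:
\[
\begin{array}{c|c|c}
\text{section}&\text{flag}&\text{degrees of }L_2,L_3,L_4\\ \hline
\Gamma_0=Y_e&(v_2,v_3,v_4,v_5)&1,\ 0,\ 1\\
\Gamma_1&(v_5,v_4,v_3,v_2)&1,\ 2,\ 1\\
\Gamma_2&(v_3,v_2,v_5,v_4)&0,\ 0,\ 0
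\end{array}
\]
The components of $D$ are disjoint from $\Gamma_1$, so their classes are
\[
D_2\sim L_2-\Phi,\qquad D_3\sim L_3-2\Phi,\qquad D_4\sim L_4-\Phi.
\]

A splitting compatible with all the $Y_w$ has the form $g\mapsto\theta(gs)$ with $\theta(s)=1$. Its divisor is $D+S$, where $S=\dv(s)\sim L_2+L_3+L_4$ does not contain $\Gamma_0$. If it factors through $F_*\cO_Y(A)$, then $A\le D+S$. Write
\[
A=\sum_j\epsilon_jD_j+S-R,\qquad \epsilon_j\in\{0,1\},\quad 0\le R\le S,\quad R\sim\sum_jr_jL_j+c\,\Phi.
\]
Suppose that $A$ is ample. Restriction to a fibre gives $r_j\le\epsilon_j$, and $R\cdot\Gamma_0\ge0$ gives $-c\le r_2+r_4$. Hence
\[
A\cdot\Gamma_2=-\epsilon_2-2\epsilon_3-\epsilon_4-c\le0,
\]
which contradicts the ampleness of $A$.

\end{document}
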